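\documentclass[11pt, oneside]{amsart}
\usepackage[text={6.5in,9in},centering,letterpaper]{geometry}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks=true, urlcolor=blue, linkcolor=blue, citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newtheorem{corollary}[theorem]{Corollary}

\makeatletter
\newtheorem*{rep@theorem}{\rep@title}
\newcommand{\newreptheorem}[2]{%
\newenvironment{rep#1}[1]{\def\rep@title{#2 \ref{##1}}\begin{rep@theorem}}{\end{rep@theorem}}}
\makeatother
\newreptheorem{theorem}{Theorem}
\newreptheorem{corollary}{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Aa}{\mathcal A}
\newcommand{\Oo}{\mathcal O}
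\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\lk}{\operatorname{lk}}

\begin{document}

\title{Knots with infinitely many ribbon groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the boundary of a ribbon disk does not determine the group of the disk up to finite ambiguity. There are infinitely many hyperbolic, fibered knots of genus four, each bounding infinitely many ribbon disks with pairwise nonisomorphic groups. Even the Alexander modules of these disks differ. We also prove two finiteness theorems: a fibered knot of genus at most three has only finitely many ribbon groups, and any fibered knot has only finitely many that are word-hyperbolic.

Finally, we use $SU(2)$ representations to find a ribbon knot such that every knot above it in the ribbon concordance order has infinitely many ribbon groups.
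\end{abstract}

\maketitle

\section{Introduction}
\label{sec:introduction}

This paper is about the groups $\pi(D)=\pi_1(B^4\setminus D)$ that occur as $D$ ranges over the disks bounded by a fixed knot $K$. If all slice disks are allowed, then connected sums with 2--knots produce infinitely many groups at once. Ribbon disks are much more constrained. The group of a ribbon disk is a quotient of the knot group, and duality leaves only finitely many possibilities for its Alexander polynomial. We call such a group a \emph{ribbon group of $K$}. Following work of Friedl--Teichner~\cite{FT} and Conway--Powell~\cite{CP}, Conway proposed classifying the disks bounded by $K$ one group at a time~\cite[Question~1.1]{Con}. One would then like to know how many groups have to be considered.

\begin{question}
\label{quest:main}
Can a knot have infinitely many ribbon groups, up to isomorphism?
\end{question}

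We have not seen the question stated in this form, but it lies between two lines of recent work. The first consists of finiteness theorems. Agol and Ren~\cite{AR}, and independently Baldwin, Hanselman, and Sivek~\cite{BHS}, proved that only finitely many knots admit a ribbon concordance to a given fibered knot. Agol and Ren also extended a theorem of Casson and Long~\cite{CL} by showing that a monodromy has finitely many minimal compressions up to symmetry. These theorems do not control the exterior of a general ribbon concordance.

The second line consists of infinite families of disks. Meier and Zupan found infinitely many nonisotopic ribbon disks bounded by the square knot, all with diffeomorphic exteriors~\cite{MZ22,MZ25}. Meier and Miller showed that those disks, and likewise the twist-spun disks bounded by any nontrivial $J\#\overline J$, are distinguished by the kernels of the maps from the knot group~\cite{MM}. Within each of these families the group is constant. Meier and Miller also constructed hyperbolic, fibered knots with infinitely many inequivalent ribbon disks, but did not compare the groups of those disks.

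Our main result is that the answer to Question~\ref{quest:main} is yes.

\begin{reptheorem}{thm:main}
There are pairwise distinct hyperbolic, fibered knots $K_m$, $m\geq2$, of genus four with the following property. Each $K_m$ bounds ribbon disks $D_{m,n}$, $n\geq0$, whose groups are pairwise nonisomorphic, as detected by their Alexander modules.
\end{reptheorem}

In particular, the exteriors of these disks are pairwise not homotopy equivalent. Theorem~\ref{thm:main} has the following consequence for 2--knots and for surface homeomorphisms.

\begin{repcorollary}{coro:doubles}
Each $K_m$ is the equatorial cross-section of infinitely many pairwise distinct ribbon 2--knots that are invariant under reflection in the equator. The closed monodromy of $K_m$ is pseudo-Anosov, and it has infinitely many handlebody extensions whose actions on first homology are pairwise nonconjugate in $GL_4(\Z)$.
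\end{repcorollary}

Pseudo-Anosov maps with infinitely many handlebody extensions were found earlier in~\cite{MM} and~\cite[Section~6]{AR}.

To prove Theorem~\ref{thm:main}, we start with the twist-spun disks bounded by the sum of two figure-eight knots, and we attach a fixed ribbon concordance to all of them. The concordance enlarges the Alexander module of each disk by a nonsplit extension. The class of this extension depends on the kernel of the original disk, so a difference between kernels becomes a difference between abstract modules. The same homological calculation shows that the knots are hyperbolic, so no computer verification is needed.

We next show that the genus in Theorem~\ref{thm:main} is as small as possible, and that the groups cannot be taken to be word-hyperbolic.

\begin{reptheorem}{thm:low_genus}
A fibered knot of genus at most three has only finitely many ribbon groups.
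\end{reptheorem}

\begin{reptheorem}{thm:atoroidal}
A fibered knot has only finitely many ribbon groups that do not contain $\Z^2$. In particular, only finitely many of its ribbon groups are word-hyperbolic.
\end{reptheorem}

One might suspect that Theorem~\ref{thm:main} depends on a delicate choice of Seifert form. In Section~\ref{sec:examples}, we give a second construction in which all the disks have the same Alexander module. The groups are told apart by their $SU(2)$ representations, and the difference survives every further ribbon concordance.

\begin{reptheorem}{thm:persistent}
There is a ribbon knot $K_*$ such that, whenever there is a ribbon concordance from $K_*$ to a knot $K$, the knot $K$ has infinitely many ribbon groups.
\end{reptheorem}

\begin{repcorollary}{coro:concordances}
For every knot $J$, there is a hyperbolic knot $K$ and an infinite family of ribbon concordances from $J$ to $K$ whose exteriors have pairwise nonisomorphic fundamental groups.
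\end{repcorollary}

\subsection{Directions for future work}
Every infinite family in this paper comes from twisting along a torus, and the torus survives as a $\Z^2$ subgroup of the ribbon group. Theorem~\ref{thm:atoroidal} says that such subgroups are unavoidable for fibered knots. Its proof uses the fibration at every step, so we ask the following.

\begin{question}
Does every knot have only finitely many word-hyperbolic ribbon groups?
\end{question}

The invariants that we use are not preserved by passing to subgroups of finite index. They therefore leave open a stronger form of Question~\ref{quest:main}.

\begin{question}
Can the ribbon groups of a single knot fall into infinitely many commensurability classes?
\end{question}

\section{Definitions}
\label{sec:definitions}

Here we fix notation and recall the structure of ribbon disks bounded by fibered knots.

\subsection{Notation}
We work in the smooth category. If $Z$ is a knot, a slice disk, or a concordance, then $\pi(Z)$ is the fundamental group of its exterior. The abelianization of $\pi(Z)$ is $\Z$, and the \emph{Alexander module} $\Aa(Z)=\pi(Z)'/\pi(Z)''$ is a module over $\Lambda=\Z[t^{\pm1}]$. We write $\overline J$ for the reverse of the mirror image of $J$. The figure-eight knot is denoted by $E$, and we set
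$$\Delta=t^2-3t+1,\qquad \Oo=\Lambda/(\Delta),\qquad \lambda=\frac{3+\sqrt5}{2}.$$
Thus $\Aa(E)\cong\Oo\cong\Z[\lambda]$.

A \emph{ribbon concordance from $K_0$ to $K_1$} is a concordance $C\subset S^3\times I$ from $K_0\times\{0\}$ to $K_1\times\{1\}$ on which the height function is Morse and has no local maxima. A \emph{ribbon disk} is a ribbon concordance from the unknot, capped off with the standard disk. We use two facts from~\cite[Section~3]{Gor}. First, the map $\pi(K_1)\to\pi(C)$ is surjective. Second, $\pi(C)$ is obtained from $\pi(K_0)$ by adding $k$ generators and $k$ relators, for some $k$, where the matrix of exponent sums of the new generators in the new relators has determinant $\pm1$. In particular, the group of a ribbon disk has deficiency one.

\begin{definition}
\label{def:d}
Let $G$ be a group with $G/G'\cong\Z$ such that $A=G'/G''$ is a finitely generated abelian group. Define $d(G)$ to be the order of the torsion subgroup of the abelian group $A/\Delta A$.
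\end{definition}

The $\Lambda$--module structure on $A$ is determined by $G$ up to replacing $t$ with $t^{-1}$. Since $\Delta(t^{-1})=t^{-2}\Delta(t)$, the number $d(G)$ depends only on the isomorphism type of $G$.

\subsection{Ribbon disks for fibered knots}
Let $K$ be a fibered knot of genus $g$, with fiber surface $F$. Capping off $F$ gives a closed surface $\widehat F$, and extending the monodromy by the identity gives the \emph{closed monodromy} $\widehat\varphi\colon\widehat F\to\widehat F$. The Seifert form $V(x,y)=\lk(x^+,y)$ on $H=H_1(F)=H_1(\widehat F)$ is unimodular. Up to sign, the intersection form is
$$\omega(x,y)=V(x,y)-V(y,x).$$
Lifting the positive push-off of $F$ to the infinite cyclic cover identifies $H$ with $\Aa(K)$. We choose the generator $t$ of the deck group so that its action on $H$ is characterized by
\begin{equation}
\label{eqn:t}
V(tx,y)=V(y,x)\qquad\text{for all }x,y\in H.
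\end{equation}
This is the action of the monodromy or of its inverse, depending on conventions. It preserves $V$ and $\omega$.

For a ribbon disk $D$ bounded by $K$, let $P(D)\subset H$ be the kernel of $\Aa(K)\to\Aa(D)$.

\begin{proposition}[Casson--Gordon, Kochloukova]
\label{prop:handlebody}
Let $D$ be a ribbon disk bounded by a fibered knot $K$. There is a handlebody $X$ with $\partial X=\widehat F$ over which $\widehat\varphi$ extends, such that
$$\ker\left(\pi(K)\to\pi(D)\right)=\ker\left(\pi_1(F)\to\pi_1(X)\right).$$
Consequently, $\pi(D)$ is the fundamental group of the mapping torus of the extension, $P(D)$ is a rank $g$ summand of $H$ on which $\omega$ vanishes, and $\Aa(D)=H/P(D)$.
\end{proposition}

\begin{proof}
The commutator subgroup $\pi(D)'$ is a quotient of $\pi(K)'=\pi_1(F)$, so it is finitely generated. Kochloukova proved that if a group has deficiency one and infinite cyclic abelianization, and its commutator subgroup is finitely generated, then its commutator subgroup is free~\cite{Koc}. For such a disk, the proof of~\cite[Theorem~5.1]{CG} produces a handlebody $X$ over which $\widehat\varphi$ extends, with $\ker(\pi_1(\widehat F)\to\pi_1(X))=\ker(\pi_1(\widehat F)\to\pi(D)')$; see also~\cite[Section~2]{AR}. The kernel of $\pi(K)\to\pi(D)$ lies in $\pi(K)'$, so the first claim follows. The remaining claims are immediate.
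\end{proof}

\section{Twist-spun disks}
\label{sec:twist}

We now recall the disks to which our concordances will be attached. They go back to Zeeman~\cite{Zee}, and their kernels were shown to be pairwise distinct in~\cite[Section~3]{MM}. We need an explicit formula for these kernels.

Let $J$ be a knot. Position $Q_J=J\#\overline J$ so that it is preserved by the reflection $r$ in a sphere $S_0$ that meets it in two points. Then
$$\pi(Q_J)=\pi(J)*_{\langle\mu\rangle}\pi(\overline J),$$
where $\mu$ is a meridian lying on $S_0$, oriented so that $t$ acts by $g\mapsto\mu g\mu^{-1}$. The reflection gives an isomorphism $g\mapsto\overline g$ from the first factor to the second, with $\overline\mu=\mu$. The \emph{product disk} $D_0$ is the product of an interval with the knotted arc determined by $J$. It is ribbon, its group is $\pi(J)$, and the inclusion of the boundary sends both $g$ and $\overline g$ to $g$.

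Let $\tau$ be the diffeomorphism of $(S^3,Q_J)$ that performs one full rotation, about the two points of $S_0\cap Q_J$, across a collar of $S_0$. For one of the two directions of rotation, we have $\tau_*(g)=g$ and $\tau_*(\overline g)=\mu\overline g\mu^{-1}$. As a diffeomorphism of $S^3$, the map $\tau$ is isotopic to the identity. Inserting the trace of an isotopy in a collar of $\partial B^4$ extends $\tau^n$ to a diffeomorphism of $B^4$. The image of $D_0$ is the \emph{$n$--twist-spun disk} $D_n$. The collar contributes no critical points, so $D_n$ is a ribbon disk for $Q_J$. By construction, there is an identification $\pi(D_n)=\pi(J)$ under which the inclusion-induced map $\iota_n\colon\pi(Q_J)\to\pi(D_n)$ is $\iota_0\circ\tau_*^{-n}$. That is,
\begin{equation}
\label{eqn:iota}
\iota_n(g)=g\qquad\text{and}\qquad\iota_n(\overline g)=\mu^{-n}g\mu^n.
\end{equation}

We specialize to $Q=E\#\overline E$. Its fiber surface $F_Q$ is the boundary-connected sum of the fibers of $E$ and $\overline E$. Write $H_Q=H_1(F_Q)$, and let $V_Q$, $\omega_Q$, and $t_Q$ be the associated structures.

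\begin{proposition}
\label{prop:twist}
There is an isomorphism of $\Lambda$--modules $H_Q\cong\Oo\oplus\Oo$, and a unimodular alternating form $\omega_E$ on $\Oo$, such that $\omega_Q=\omega_E\oplus-\omega_E$ and
$$P(D_n)=\{(z,t^nz)\mid z\in\Oo\}.$$
\end{proposition}

\begin{proof}
The splitting $H_Q=\Aa(E)\oplus\Aa(\overline E)$ is orthogonal, and $\iota_0$ maps each summand isomorphically to $\Aa(D_0)\cong\Oo$. Identify the first summand with $\Oo$ using this map, and the second using its negative. By~\eqref{eqn:iota}, the map $\Aa(Q)\to\Aa(D_n)$ is $(z,z')\mapsto z-t^{-n}z'$, which has the stated kernel. The form $\omega_Q$ vanishes on the diagonal $P(D_0)$, so its restrictions to the two summands are negatives of each other.
\end{proof}

\section{Disks for plumbed knots}
\label{sec:plumbed}

This section contains the proof of the main theorem.

\begin{theorem}
\label{thm:main}
There are pairwise distinct hyperbolic, fibered knots $K_m$, $m\geq2$, of genus four with the following property. Each $K_m$ bounds ribbon disks $D_{m,n}$, $n\geq0$, whose groups are pairwise nonisomorphic, as detected by their Alexander modules.
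\end{theorem}

The knots and disks are defined in Subsection~\ref{subsec:knots}, where we also check that the knots are fibered of genus four and that the disks are ribbon. The theorem then follows from two calculations.

\begin{proposition}
\label{prop:d}
There is a positive integer $e$ such that, for all $m\geq2$ and $n\geq0$,
$$d(\pi(D_{m,n}))=e\left(m^2+1+m\left(\lambda^n+\lambda^{-n}\right)\right).$$
\end{proposition}

\begin{proposition}
\label{prop:pA}
The monodromy and the closed monodromy of $K_m$ are pseudo-Anosov, and the knots $K_m$, $m\geq 2$, are pairwise distinct.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}, assuming Propositions~\ref{prop:d} and~\ref{prop:pA}]
For fixed $m$, the expression in Proposition~\ref{prop:d} is strictly increasing in $n\geq0$. So the Alexander modules of the disks $D_{m,n}$, and hence their groups, are pairwise nonisomorphic. A fibered knot with pseudo-Anosov monodromy is hyperbolic, by Thurston's theorem~\cite{Thu}.
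\end{proof}

\begin{corollary}
\label{coro:doubles}
Each $K_m$ is the equatorial cross-section of infinitely many pairwise distinct ribbon 2--knots that are invariant under reflection in the equator. The closed monodromy of $K_m$ is pseudo-Anosov, and it has infinitely many handlebody extensions whose actions on first homology are pairwise nonconjugate in $GL_4(\Z)$.
\end{corollary}

\begin{proof}
The double of a ribbon disk $D$ with boundary $K$ is a ribbon 2--knot. Its group is the pushout of two copies of the surjection $\pi(K)\to\pi(D)$, which is $\pi(D)$. This gives the first claim. For the second, let $X$ be the handlebody that Proposition~\ref{prop:handlebody} associates to $D_{m,n}$. The group $H_1(X)$, with the action of the extension, is $\Aa(D_{m,n})$.
\end{proof}

\subsection{The knots and their disks}
\label{subsec:knots}

We will plumb two fiber surfaces together. Plumbing with the fiber of a ribbon knot is used to produce ribbon concordances in~\cite[Section~5.1]{MM} and~\cite[Section~3]{AR}. What matters for us is the homology class of the plumbing arc.

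Let $R$ be a second copy of $E\#\overline E$, with fiber surface $F_R$. We use the notation $H_R$, $V_R$, and $t_R$ as we did for $Q$.

\begin{lemma}
\label{lem:pants}
There are disjoint, properly embedded arcs $\beta_1,\beta_2\subset F_R$ such that cutting $F_R$ along $\beta_1\cup\beta_2$ leaves a pair of pants $\Pi$ that can be isotoped into a 2--sphere in $S^3$.
\end{lemma}

\begin{proof}
View the mirror sphere $S_0$ as a horizontal plane, and let $\gamma\subset S_0$ be a straight segment containing points $p_1,p_2,p_3,p_4$ in that order. Above $S_0$, draw an arch $c_1$ from $p_1$ to $p_3$ that leans to one side of $\gamma$, and an arch $c_2$ from $p_2$ to $p_4$ that leans to the other side. The fiber surface $F_E$ of the figure-eight knot consists of a thin rectangle standing on $\gamma$ and two bands along $c_1$ and $c_2$. Each band has one full twist, and the two twists have opposite signs. We have $F_R=F_E\cup r(F_E)$.

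The vertical curtains below $c_1$ and $c_2$ are disjoint disks that meet $\gamma$ only at the points $p_j$. Doubling them, we see that the curves $\ell_i=c_i\cup r(c_i)$ bound disjoint disks whose interiors miss $\gamma$. The reflection $r$ preserves $\ell_i$ and a parallel curve on $F_R$, reversing the orientation of each. Since $r$ also reverses the orientation of $S^3$, the surface framing of $\ell_i$ is zero.

The surface $F_R$ consists of annular neighborhoods of $\ell_1$ and $\ell_2$, joined by three bands that follow the segments $[p_1,p_2]$, $[p_2,p_3]$, and $[p_3,p_4]$. Let $\beta_1$ and $\beta_2$ be cocores of the first and last of these bands. Cutting along them leaves two untwisted annuli joined by the middle band. The cores of the annuli bound disjoint disks whose interiors miss the core of that band, so this pair of pants can be isotoped into a sphere.
\end{proof}

Let $L\subset H_R$ be the image of $H_1(\Pi)$. Since $F_R$ is obtained from $\Pi$ by attaching two bands, $L$ is a summand of rank two. Since $\Pi$ lies in a sphere, $V_R$ vanishes on $L$. Let $\beta\subset\Pi$ be an arc parallel to $\beta_1$. It is nonseparating in $F_R$ and boundary-parallel in $\Pi$.

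Next we choose an arc in $F_Q$. Every element of $\Oo$ can be written uniquely as $p+qt$ with $p,q\in\Z$, and we set $\kappa(p+qt)=p$. As $t(p+qt)=-q+(p+3q)t$, we have
\begin{equation}
\label{eqn:kappa}
\kappa(z)-\kappa(tz)\,t=z\qquad\text{for all }z\in\Oo.
\end{equation}
Fix $m\geq2$. In the coordinates of Proposition~\ref{prop:twist}, define a $\Lambda$--linear map and a functional by
$$\sigma\colon H_Q\to\Oo,\quad\sigma(z,z')=mz+z',\qquad\text{and}\qquad a=\kappa\circ\sigma\colon H_Q\to\Z.$$
The functional $a$ is surjective, so it is given by algebraic intersection with a simple closed curve in the closed surface $\widehat F_Q$. Isotope this curve so that it crosses the capping disk once. This gives a properly embedded, oriented arc $\alpha\subset F_Q$ with $a(x)=x\cdot\alpha$.

\begin{definition}
Let $F$ be the surface obtained by plumbing $F_Q$ and $F_R$ along a square that is a neighborhood of $\alpha$ in $F_Q$ and a neighborhood of $\beta$ in $F_R$. We take the square to be disjoint from $\beta_1\cup\beta_2$, and we place $F_R$ on the positive side of the plumbing sphere. Set $K_m=\partial F$.
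\end{definition}

The boundary of $F$ alternates between the two arcs of $\partial F_Q$ and the two arcs of $\partial F_R$ that lie outside the square. Since $\partial F_Q$ and $\partial F_R$ are connected, each of these arcs runs from one corner of the square to the next, and so $K_m$ is a knot. A plumbing of fiber surfaces is a fiber surface~\cite[Theorem~1]{Sta}, and
$$H=H_1(F)=H_Q\oplus H_R$$
as abelian groups. Hence $K_m$ is fibered of genus four.

\begin{proposition}
\label{prop:kernel}
There is a ribbon concordance $C_m$ from $Q$ to $K_m$ such that the ribbon disks $D_{m,n}=C_m\cup D_n$ satisfy
$$P(D_{m,n})=P(D_n)\oplus L.$$
\end{proposition}

\begin{proof}
Cut $F$ along $\beta_1\cup\beta_2$. The resulting surface $F'$ is the plumbing of $F_Q$ and $\Pi$ along $\alpha$ and $\beta$. Because $\beta$ is boundary-parallel in $\Pi$, this is a boundary-connected sum of $F_Q$ and $\Pi$. By Lemma~\ref{lem:pants}, it is isotopic to $F_Q$ with two open disks removed. Therefore $\partial F'$ is the split union of $Q$ and a 2--component unlink, and $K_m$ is obtained from it by two band moves. Two births followed by these band moves trace out a ribbon concordance $C_m$ from $Q$ to $K_m$.

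The positive push-off of $F'$ is disjoint from both bands and from the two birth disks. Its product with an interval therefore lies in the exterior of $C_m$, and this product lifts to the infinite cyclic cover. It follows that, for compatible choices of lifts, the two compositions
$$H_1(F')\to H=\Aa(K_m)\to\Aa(C_m)\qquad\text{and}\qquad H_1(F')\to H_Q=\Aa(Q)\to\Aa(C_m)$$
agree. Here $H_1(F')=H_Q\oplus L$. The first composition begins with the inclusion into $H$. The second begins with the map given by filling in the two disks, which is the projection to $H_Q$. Hence $P(D_{m,n})$ contains $P(D_n)\oplus L$. Both are rank four summands of $H$, by Proposition~\ref{prop:handlebody}, so they are equal.
\end{proof}

\subsection{The action of the monodromy on homology}
\label{subsec:action}

Let $x,x'\in H_Q$ and $y,y'\in H_R$. The positive push-off of a curve on $F_R$ is separated from $F_Q$ by the plumbing sphere, so $V(y,x)=0$. It follows that $V(x,y)=\omega(x,y)$. Curves on $F_Q$ and on $F_R$ meet only in the square, so $\omega(x,y)=a(x)b(y)$, where $b(y)=y\cdot\beta$ for a suitable orientation of $\beta$. In summary,
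\begin{equation}
\label{eqn:V}
V(x+y,x'+y')=V_Q(x,x')+V_R(y,y')+a(x)b(y').
\end{equation}
By our choice of $\beta$, the functional $b$ is nonzero and vanishes on $L$.

Since $V_R$ is unimodular, $\{w\in H_R\mid V_R(w,L)=0\}$ is a summand of rank two. It contains $L$, so it equals $L$. This has two consequences. First, $t_RL\subset L$, by~\eqref{eqn:t}. As $\Delta(t_R)=0$, the group $L$ is thus an $\Oo$--module. Second, the element $v\in H_R$ defined by $V_R(v,\cdot)=b$ is a nonzero element of $L$. The ring $\Oo$ is a domain of rank two over $\Z$, so $\Oo v$ is isomorphic to $\Oo$ and has finite index in $L$. Call this index $e$; it does not depend on $m$.

Let $N$ denote the endomorphism $\Delta(t)$ of $H$.

\begin{proposition}
\label{prop:N}
On $L$, we have $t=t_R$ and $N=0$. For $x\in H_Q$, we have $Nx=\sigma(x)v$.
\end{proposition}

\begin{proof}
We check~\eqref{eqn:t} using~\eqref{eqn:V}. For $w\in L$, we have $b(w)=0$, so
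$$V(t_Rw,x'+y')=V_R(t_Rw,y')=V_R(y',w)=V(x'+y',w).$$
Thus $tw=t_Rw$, and $Nw=0$. For $x\in H_Q$, we have
$$V\bigl(t_Qx-a(t_Qx)v,\;x'+y'\bigr)=V_Q(t_Qx,x')+a(t_Qx)b(y')-a(t_Qx)b(y')=V_Q(x',x)=V(x'+y',x).$$
Thus $tx=t_Qx-a(t_Qx)v$. Applying $t$ again gives $t^2x=t_Q^2x-a(t_Q^2x)v-a(t_Qx)tv$. Since $t_Q^2-3t_Q=-1$, we obtain
$$Nx=a(x)v-a(t_Qx)tv=\bigl(\kappa(\sigma(x))-\kappa(t\sigma(x))\,t\bigr)v.$$
By~\eqref{eqn:kappa}, this is $\sigma(x)v$.
\end{proof}

Because $t$ preserves $\omega$, the adjoint of $N$ is $\Delta(t^{-1})$. In other words,
\begin{equation}
\label{eqn:adjoint}
\omega(Nu,u')=\omega(u,t^{-2}Nu')\qquad\text{for all }u,u'\in H.
\end{equation}

\subsection{Distinguishing the groups}

\begin{proof}[Proof of Proposition~\ref{prop:d}]
Write $P=P(D_{m,n})$. By Proposition~\ref{prop:handlebody}, the unimodular form $\omega$ identifies $\Aa(D_{m,n})=H/P$ with $\Hom(P,\Z)$. By~\eqref{eqn:adjoint}, multiplication by $\Delta$ on $H/P$ corresponds to the transpose of the endomorphism $t^{-2}N$ of $P$. The cokernels of an integer matrix and of its transpose have isomorphic torsion subgroups. So $d(\pi(D_{m,n}))$ is the order of the torsion subgroup of $P/NP$.

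By Propositions~\ref{prop:twist}, \ref{prop:kernel}, and~\ref{prop:N},
$$NP=\sigma(P(D_n))\,v=(m+t^n)\,\Oo v\subset L.$$
Therefore, as abelian groups,
$$P/NP\cong P(D_n)\oplus\frac{L}{(m+t^n)\,\Oo v}.$$
The first summand is free. Multiplication by $m+t^n$ on $\Oo$ has determinant $(m+\lambda^n)(m+\lambda^{-n})$, so the second summand is finite of order $e(m+\lambda^n)(m+\lambda^{-n})$.
\end{proof}

\begin{remark}
For a fibered knot, Alexander modules can only distinguish infinitely many ribbon groups if the monodromy fails to act semisimply on homology. Otherwise, the modules $\Aa(D)$ are lattices of fixed rank over an order in a semisimple $\Q$--algebra, and the Jordan--Zassenhaus theorem leaves only finitely many of them.
\end{remark}

\subsection{Hyperbolicity}

We use a variation on the homological criterion of Casson and Bleiler~\cite[Lemma~5.1]{CB}. Their criterion requires an irreducible characteristic polynomial, which we do not have. In its place, we show that $H$ is indecomposable over the integers.

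\begin{lemma}
\label{lem:kernelN}
The endomorphism $N$ is nilpotent, its kernel has rank four, and the values of $\omega$ on $\ker N$ generate the ideal $(m^2-1)\Z$.
\end{lemma}

\begin{proof}
Orthogonal complements are taken with respect to $\omega$. By~\eqref{eqn:V}, the rank six summand $L^\perp$ contains $H_Q\oplus L$, so the two are equal. Since $NL=0$, equation~\eqref{eqn:adjoint} gives $NH\subset L^\perp$. Proposition~\ref{prop:N} gives $NL^\perp\subset L$. Hence $N^3=0$.

By~\eqref{eqn:adjoint}, we have $\ker N=(NH)^\perp$. The image $NH$ contains $\Oo v$, which has finite index in $L$, so $\ker N\subset L^\perp=H_Q\oplus L$. Proposition~\ref{prop:N} now shows that
$$\ker N=\ker\sigma\oplus L,\qquad\text{where}\qquad\ker\sigma=\{(z,-mz)\mid z\in\Oo\}.$$
The summand $L$ pairs trivially with all of $\ker N$. On $\ker\sigma$, Proposition~\ref{prop:twist} gives
$$\omega\bigl((z,-mz),(z',-mz')\bigr)=(1-m^2)\,\omega_E(z,z').$$
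The lemma follows, since $\omega_E$ is unimodular.
\end{proof}

\begin{lemma}
\label{lem:indecomposable}
There is no orthogonal splitting $H=H_1\oplus H_2$ into nonzero, $t$--invariant summands.
\end{lemma}

\begin{proof}
Suppose there is one, and let $Z_i=H_i\cap\ker N$. Each $Z_i$ is nonzero because $N$ is nilpotent, and each has even rank because it is an $\Oo$--module. As $\ker N=Z_1\oplus Z_2$ has rank four, both have rank two. By Lemma~\ref{lem:kernelN}, the form $\omega$ is nonzero on one of them, say $Z_1$. An alternating form of rank two that is nonzero is nondegenerate over $\Q$.

The orthogonal complement of $Z_1$ in $H_1$ is therefore a $t$--invariant subgroup on which $N$ is injective. Since $N$ is nilpotent, this complement is zero. So $Z_1$ has finite index in $H_1$, which forces $H_1\subset\ker N$. But $\omega$ is unimodular on the orthogonal summand $H_1$, while its values on $\ker N$ are divisible by $m^2-1\geq3$. This is a contradiction.
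\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:pA}]
The following argument applies to both $F$ and $\widehat F$. Since $N$ is nilpotent, the eigenvalues of $t$ are $\lambda^{\pm1}$. In particular, the monodromy is not periodic.

Suppose it is reducible. Then, for some $k\geq1$, its $k$th power preserves an essential, nonperipheral, oriented simple closed curve $\delta$, up to isotopy. The class of $\delta$ is fixed by $t^k$, so it is zero. Hence $\delta$ separates the surface into two pieces of positive genus, and we obtain an orthogonal splitting $H=H_1\oplus H_2$ into nonzero, $t^k$--invariant summands. Because its eigenvalues are positive, $t$ is the principal $k$th root of $t^k$, and so it is a real polynomial in $t^k$. Thus $H_1$ and $H_2$ are $t$--invariant, contradicting Lemma~\ref{lem:indecomposable}. By the Nielsen--Thurston classification, the monodromy is pseudo-Anosov.

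Finally, the fiber surface of a fibered knot is unique, so the ideal in Lemma~\ref{lem:kernelN} is an invariant of $K_m$. It determines $m$.
\end{proof}

\section{Finiteness theorems}
\label{sec:finiteness}

In this section, we establish the two restrictions on fibered examples that were stated in the introduction.

\begin{theorem}
\label{thm:low_genus}
A fibered knot of genus at most three has only finitely many ribbon groups.
\end{theorem}

\begin{theorem}
\label{thm:atoroidal}
A fibered knot has only finitely many ribbon groups that do not contain $\Z^2$. In particular, only finitely many of its ribbon groups are word-hyperbolic.
\end{theorem}

By Proposition~\ref{prop:handlebody}, both theorems are statements about handlebody extensions of the closed monodromy. We begin with some standard facts; see~\cite{CG,CL}.

Let $S$ be a closed, connected, oriented surface. A \emph{compression body} $Y$ with outer boundary $S$ is built from a collar of $S$ by attaching 2--handles on the inside and filling all resulting spheres with balls. We write $\partial_-Y$ for its inner boundary. Up to homeomorphism rel.\ $S$, the compression body is determined by the kernel of $\pi_1(S)\to\pi_1(Y)$, and we identify compression bodies that have the same kernel. Containment of kernels corresponds to containment of compression bodies, and chains have bounded length. If $Y$ is contained in a handlebody $X$, then $X$ is obtained by gluing a handlebody to each component of $\partial_-Y$.

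A homeomorphism $\varphi$ of $S$ extends over $Y$ exactly when it preserves the kernel. If it does, and $Y$ is not a product, then $Y$ is a \emph{compression} of $\varphi$. Every compression contains one that is minimal under containment.

\begin{theorem}[Casson--Long~\cite{CL}]
\label{thm:CL}
A pseudo-Anosov homeomorphism of $S$ has only finitely many minimal compressions.
\end{theorem}

\subsection{Knots of small genus}

\begin{proof}[Proof of Theorem~\ref{thm:low_genus}]
Let $K$ be fibered of genus $g\leq3$, let $D$ be a ribbon disk for $K$, and let $X$ be the handlebody given by Proposition~\ref{prop:handlebody}. The characteristic polynomial of $t$ on $H$ is the Alexander polynomial $\Delta_K$. It factors as $ff^*$, where $f$ is the characteristic polynomial on $P(D)$ and $f^*$ is its monic reciprocal, the characteristic polynomial on $H/P(D)$. Both factors have degree $g$, constant term $\pm1$, and value $\pm1$ at $t=1$. Their values at $t=-1$ are then odd, so they have no rational roots. Thus $g\neq1$, and if $g\in\{2,3\}$, then $f$ and $f^*$ are irreducible.

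If $g=0$, then $\pi(D)\cong\Z$. If $g=2$, then $\pi(D)$ is the mapping torus of an automorphism of a free group of rank two. The outer automorphism group of that free group is $GL_2(\Z)$, so $\pi(D)$ is determined by the conjugacy class of a matrix whose characteristic polynomial is an irreducible factor of $\Delta_K$. There are finitely many such classes, by the Latimer--MacDuffee theorem~\cite{LM}.

Now suppose $g=3$. We first prove the following claim.
\begin{itemize}
\item[$(*)$] No $t$--invariant subgroup of $H$ has characteristic polynomial $q(t^k)$, where $k\geq1$ and $q=t^2-st+1$ with $s\in\Z$.
\end{itemize}
Indeed, $q(t^k)$ would be a divisor of $ff^*$ of positive even degree, so $k=3$ and $\Delta_K=q(t^3)$. From $\Delta_K(1)=\pm1$ we get $s\in\{1,3\}$, and hence $|\Delta_K(-1)|\in\{3,5\}$. This is impossible, since $|\Delta_K(-1)|=f(-1)^2$.

No cyclotomic polynomial has degree three, so no eigenvalue of $t$ is a root of unity. It follows that $\widehat\varphi$ is not periodic, and that every curve in an invariant multicurve is separating. An essential separating curve in genus three bounds a one-holed torus. If the curve belongs to an invariant multicurve, then the orbit of this torus consists of $k$ disjoint one-holed tori that are permuted cyclically. Their homology violates $(*)$. Hence $\widehat\varphi$ is pseudo-Anosov.

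By Theorem~\ref{thm:CL}, it remains to show that $X$ is a minimal compression. Let $Y\subset X$ be a compression of $\widehat\varphi$, and let $M$ be the kernel of $H\to H_1(Y)$. This is a $t$--invariant summand of $P(D)$, and the genera of the components of $\partial_-Y$ add up to $3-\operatorname{rank}M$. Since $f$ is irreducible, either $M=P(D)$ or $M=0$.

If $M=P(D)$, then $\partial_-Y$ is empty and $Y=X$. If $M=0$, then $\partial_-Y$ has total genus three, and $H_1(\partial_-Y)\cong H_1(Y)\cong H$ equivariantly. As $Y$ is not a product, $\partial_-Y$ is disconnected, so one of its components is a torus. The homology of the orbit of that torus violates $(*)$. Thus $Y=X$.
\end{proof}

\subsection{Groups without $\Z^2$ subgroups}

Call a handlebody $X$ with $\partial X=S$ \emph{atoroidal for $\varphi$} if $\varphi$ extends over $X$ and no positive power of the extension fixes a nontrivial conjugacy class of $\pi_1(X)$.

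\begin{proposition}
\label{prop:atoroidal}
For every orientation-preserving homeomorphism $\varphi$ of $S$, only finitely many handlebodies are atoroidal for $\varphi$.
\end{proposition}

\begin{proof}
We induct on the genus of $S$. A sphere bounds only one handlebody. If $S$ is a torus, or if $S$ has higher genus and $\varphi$ is periodic up to isotopy, then no handlebody is atoroidal. In the remaining cases, we claim that there is a finite list of compressions of $\varphi$ such that every atoroidal handlebody contains one of them.

If $\varphi$ is pseudo-Anosov, this is Theorem~\ref{thm:CL}. If $\varphi$ is reducible, fix an invariant essential multicurve $\Gamma$. Each curve of $\Gamma$ represents a periodic conjugacy class, so it is null-homotopic in every atoroidal handlebody. Hence every atoroidal handlebody contains the compression obtained by attaching 2--handles along $\Gamma$. This proves the claim.

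Fix a compression $Y$ from the list and an extension $\Phi$ of $\varphi$ over $Y$. Let $S_1,\ldots,S_j$ be the components of $\partial_-Y$, each of which has smaller genus than $S$. Choose $k\geq1$ so that $\Phi^k$ preserves every $S_i$. Suppose that $X\supset Y$ is atoroidal for $\varphi$, and write $X=Y\cup X_1\cup\cdots\cup X_j$ with $\partial X_i=S_i$. Each $\pi_1(X_i)$ is a free factor of $\pi_1(X)$, so
$$\ker\left(\pi_1(S_i)\to\pi_1(X_i)\right)=\ker\left(\pi_1(S_i)\to\pi_1(X)\right).$$
The map $\Phi$ preserves the kernel of $\pi_1(Y)\to\pi_1(X)$, because $\varphi$ extends over $X$. Therefore $\Phi^k|_{S_i}$ extends over $X_i$. A nontrivial periodic conjugacy class in $\pi_1(X_i)$ would give one in $\pi_1(X)$, so $X_i$ is atoroidal for $\Phi^k|_{S_i}$. By induction, there are finitely many possibilities for each $X_i$, and hence for $X$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:atoroidal}]
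Let $D$ be a ribbon disk for a fibered knot $K$, and write $\pi(D)=\pi_1(X)\rtimes\langle\mu\rangle$ as in Proposition~\ref{prop:handlebody}. Suppose $X$ is not atoroidal for $\widehat\varphi$. Then $\mu^kw\mu^{-k}=uwu^{-1}$ for some $k\geq1$ and some $u,w\in\pi_1(X)$ with $w\neq1$, and the elements $w$ and $u^{-1}\mu^k$ generate a copy of $\Z^2$.

So if $\pi(D)$ does not contain $\Z^2$, then $X$ is one of the finitely many handlebodies of Proposition~\ref{prop:atoroidal}. The handlebody determines the kernel of $\pi(K)\to\pi(D)$, and hence it determines $\pi(D)$. Word-hyperbolic groups do not contain $\Z^2$, which gives the last statement.
\end{proof}

\section{Other examples}
\label{sec:examples}

We finish with a satellite construction whose disks remain distinguishable after any ribbon concordance.

\begin{theorem}
\label{thm:persistent}
There is a ribbon knot $K_*$ such that, whenever there is a ribbon concordance from $K_*$ to a knot $K$, the knot $K$ has infinitely many ribbon groups.
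\end{theorem}

\subsection{Components of representation spaces}

For a finitely presented group $G$, the space $\Hom(G,SU(2))$ is a compact real algebraic set, so it has finitely many connected components. Let $c(G)$ be their number. The following lemma rests on the extension argument used in~\cite{Gor} and~\cite[Proposition~2.1]{DLVW}.

\begin{lemma}
\label{lem:monotone}
Let $C$ be a ribbon concordance from $K_0$ to $K_1$, and let $Z$ be a slice disk for $K_0$ or a concordance ending at $K_0$. Then $c(\pi(C\cup Z))\geq c(\pi(Z))$.
\end{lemma}

\begin{proof}
By the Seifert--Van Kampen theorem, $\pi(C\cup Z)$ is obtained from $\pi(Z)$ by adding $k$ generators and $k$ relators, with a matrix of exponent sums of determinant $\pm1$. Gerstenhaber and Rothaus proved that a system of $k$ equations in $k$ unknowns over a compact, connected Lie group has a solution in that group whenever its matrix of exponent sums is nonsingular~\cite{GR}. So the continuous restriction map
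$$\Hom(\pi(C\cup Z),SU(2))\to\Hom(\pi(Z),SU(2))$$
is surjective.
\end{proof}

\subsection{A satellite knot}

Let $T$ be the trefoil, and write $\pi(T)=\langle\mu,x\mid\mu x\mu=x\mu x\rangle$. In this subsection, $D_n$ denotes the $n$--twist-spun disk bounded by $Q_T=T\#\overline T$. Choose a knot $\eta$ in the complement of $Q_T$ that represents the conjugacy class of $x\overline x^{-1}$. After changing crossings of $\eta$ with itself, we may assume that $\eta$ is unknotted. By~\eqref{eqn:iota}, its image in $\pi(D_n)=\pi(T)$ is the commutator
$$\eta_n=x\mu^{-n}x^{-1}\mu^n.$$

Let $K_*$ be the satellite knot with pattern $Q_T\subset S^3\setminus\nu(\eta)$ and companion $E\#\overline E$. The product disk for the companion gives a ribbon concordance from the unknot. Taking its satellite and capping off with $D_n$ gives a ribbon disk $D_n^*$ for $K_*$. The exterior of $D_n^*$ is the union of the exteriors of $D_n$ and of the product disk, glued along a solid torus so that $\eta$ is identified with a meridian $\mu_E$ of the companion; see~\cite[Section~5.2]{MM}. Hence
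$$G_n:=\pi(D_n^*)=\bigl(\pi(T)*\pi(E)\bigr)/\langle\!\langle\eta_n\mu_E^{-1}\rangle\!\rangle.$$
Since $\eta_n$ is a commutator, $\pi(E)'$ maps into $G_n''$. So every $D_n^*$ has the Alexander module of the trefoil.

\begin{proposition}
\label{prop:components}
For $n\geq1$, we have $c(G_n)\geq n/2-2$.
\end{proposition}

\begin{proof}
We need two results of Klassen~\cite[Theorems~10 and~19]{Kla}. First, a knot whose determinant is not $1$ has a nonabelian $SU(2)$ representation that sends a meridian to an element of trace zero. Second, an abelian representation can be a limit of nonabelian ones only if the Alexander polynomial has a root on the unit circle. The figure-eight knot has determinant $5$, and $\Delta$ has no root on the unit circle. Therefore
$$\mathcal R_n=\{\rho\in\Hom(G_n,SU(2))\mid\rho|_{\pi(E)}\text{ is nonabelian}\}$$
is open and closed in $\Hom(G_n,SU(2))$.

Define a continuous function $\theta\colon\mathcal R_n\to[0,\pi]$ by $\tr\rho(\mu)=2\cos\theta(\rho)$. If $\theta(\rho)$ were a multiple of $\pi/n$, then $\rho(\mu)^n$ would be central, and so $\rho(\mu_E)=\rho(\eta_n)=1$. Since $\mu_E$ normally generates $\pi(E)$, the restriction of $\rho$ to $\pi(E)$ would be trivial. Thus $\theta$ takes no value in $(\pi/n)\Z$. It now suffices to show that $\theta$ takes a value in each interval $(j\pi/n,(j+1)\pi/n)$ whose closure lies in $(\pi/4,3\pi/4)$, since there are at least $n/2-2$ such intervals.

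Regard $SU(2)$ as the unit quaternions. For $\theta\in(\pi/4,3\pi/4)$, choose unit imaginary quaternions $u$ and $w$, depending continuously on $\theta$, that meet at the angle $\psi$ given by
$$\cos\psi=\frac{1}{2\sin^2\theta}-1.$$
Set $A=\cos\theta+u\sin\theta$ and $B=\cos\theta+w\sin\theta$. Then $\tr(AB)=2\cos^2\theta-2\sin^2\theta\cos\psi=1$, so $(AB)^2=AB-1$. It follows that $ABA=A-B^{-1}$ and $BAB=B-A^{-1}$. These are equal, because $A$ and $B$ have the same trace. So $\mu\mapsto A$ and $x\mapsto B$ define a representation $\rho_\theta$ of $\pi(T)$. The formula for the trace of a commutator of unit quaternions gives
$$\tr\rho_\theta(\eta_n)=2-4\sin^2\theta\,\sin^2(n\theta)\,\sin^2\psi=2-\left(4-\frac{1}{\sin^2\theta}\right)\sin^2(n\theta).$$

On $(\pi/4,3\pi/4)$, the expression in parentheses is greater than $2$. So the trace equals $2$ at the endpoints of each of our intervals and is negative at the midpoint. Hence it vanishes at some interior point $\theta$. Any two elements of trace zero are conjugate in $SU(2)$, so there is a nonabelian representation of $\pi(E)$ that sends $\mu_E$ to $\rho_\theta(\eta_n)$. Together with $\rho_\theta$, it defines the required point of $\mathcal R_n$.
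\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:persistent}]
Let $C$ be a ribbon concordance from $K_*$ to $K$. The disks $C\cup D_n^*$ are ribbon disks for $K$. By Lemma~\ref{lem:monotone} and Proposition~\ref{prop:components}, the finite numbers $c(\pi(C\cup D_n^*))$ tend to infinity with $n$. So these groups fall into infinitely many isomorphism classes.
\end{proof}

\begin{corollary}
\label{coro:concordances}
For every knot $J$, there is a hyperbolic knot $K$ and an infinite family of ribbon concordances from $J$ to $K$ whose exteriors have pairwise nonisomorphic fundamental groups.
\end{corollary}

\begin{proof}
Summing $J\times I$ with the punctured disk $D_n^*$ gives a ribbon concordance $Z_n$ from $J$ to $J\#K_*$. Its group is the amalgam of $\pi(J)$ and $G_n$ along a meridian. Abelianizing $\pi(J)$ defines a retraction onto $G_n$, so every representation of $G_n$ extends to $\pi(Z_n)$, and $c(\pi(Z_n))\geq c(G_n)$.

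Silver and Whitten showed that every knot admits a ribbon concordance to a hyperbolic knot~\cite{SW}. Let $C$ be such a concordance from $J\#K_*$ to $K$. By Lemma~\ref{lem:monotone} and Proposition~\ref{prop:components}, the numbers $c(\pi(C\cup Z_n))$ tend to infinity. Passing to a subsequence on which they strictly increase gives the required family.
\end{proof}

\end{document}
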